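\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A uniform version of Cereceda's conjecture with $d+o(d)$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cereceda conjectured that any two $k$-colourings of a $d$-degenerate graph on $n$ vertices are linked by $O(n^2)$ single-vertex recolourings whenever $k\ge d+2$. Bousquet and Heinrich asked whether this holds with a constant that does not depend on $d$. They proved it for $k\ge \frac32(d+1)$, while for $k\ge(1+\eps)(d+2)$ their bound is of order $n^{\lceil 1/\eps\rceil}$.

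We show that this strong form of the conjecture is asymptotically true: there is an absolute constant $C$ such that $6n^2$ recolourings suffice whenever $k\ge d+Cd^{7/8}$. For $k\ge(1+\eps)d+C_\eps$ we obtain the bound $n^{1+o(1)}$, again uniformly in $d$. We also prove both bounds for arbitrary lists, at the price of logarithmic terms in their size and with no restriction on the total number of colours. The case $k=d+2$ remains open.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one wants to move between two solutions of an instance by elementary changes, without ever leaving the set of solutions. The solutions and the elementary changes form a graph, and the two basic questions are whether this graph is connected and how large its diameter is. For proper colourings it is the transition graph of the Glauber dynamics, so both questions also arise in random sampling and in statistical physics. The surveys~\cite{Heuvel,Nishimura} describe the area. This paper is about the diameter, and about how it depends on the density of the graph being coloured.

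\paragraph{Graph recolouring.}
Throughout, $G$ is a graph on $n$ vertices, colourings are proper, and logarithms are natural. We write $\cG(G,k)$ for the graph on the $k$-colourings of $G$ in which two colourings are adjacent when they disagree on a single vertex. For a list assignment $L$, the graph $\cG(G,L)$ is defined in the same way on the $L$-colourings. We say that $G$ is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ neighbours after it.

The components of $\cG(G,k)$ may have superpolynomial diameter in general~\cite{BC}. If $G$ is $d$-degenerate and $k\ge d+2$, then $\cG(G,k)$ is connected~\cite{CHJ,DFFV}, and Cereceda~\cite{Cereceda} conjectured that its diameter is $O(n^2)$. This order is attained by paths~\cite{BJLPP}. Bartier et al.~\cite{Bartier} conjectured that the diameter is linear once $k\ge d+3$. Both conjectures are listed as open for every $d\ge2$ in~\cite{CWY}.

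Cereceda did not specify whether the constant may depend on $d$. Bousquet and Heinrich~\cite{BH} made the distinction explicit and posed the following as their Stronger Conjecture.

\begin{question}[\cite{BH}]\label{q:strong}
Is there an absolute constant $C$ such that, for all $d$ and all $k\ge d+2$, every $d$-degenerate graph $G$ satisfies $\operatorname{diam}\cG(G,k)\le Cn^2$?
\end{question}

The answer is positive for chordal graphs~\cite{BJLPP}, and when degeneracy is replaced by treewidth~\cite{BB}. For general graphs, Bousquet and Perarnau~\cite{BP} proved the bound $(d+1)n$ for $k\ge 2d+2$. Bousquet and Heinrich~\cite{BH} proved the bounds $Cn^2$ for $k\ge\frac32(d+1)$, $C_\eps n^{\lceil 1/\eps\rceil}$ for $k\ge(1+\eps)(d+2)$, and $(Cn)^{d+1}$ for $k\ge d+2$. Their theorem extends to lists, but the exponent is then governed by the total number of colours in all the lists. Bounds that are linear or almost linear are known under further hypotheses, for instance for chordal graphs~\cite{BoB,WL} or in terms of the maximum average degree~\cite{CWY,Feghali,ZL}. They are stated for fixed values of the parameters.

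\paragraph{Our result.}
We answer Question~\ref{q:strong} with $d+o(d)$ colours in place of $d+2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$, and for each $\eps>0$ there is a constant $C_\eps$ depending only on $\eps$, such that the following holds. For all $d\ge1$ and every $d$-degenerate graph $G$ on $n\ge3$ vertices, the diameter of $\cG(G,k)$ is at most:
\begin{itemize}
\item $6n^2$ if $k\ge d+Cd^{7/8}$;
\item $n\exp\big(C_\eps\sqrt{\log n\,\log\log n}\,\big)$ if $k\ge(1+\eps)d+C_\eps$.
\end{itemize}
\end{theorem}

No relation between $d$ and $n$ is assumed, so $d$ may be a constant or a power of $n$. The first point lowers the factor $\frac32$ of~\cite{BH} to $1+o(1)$, which is best possible because of the clique $K_{d+1}$. The second point replaces the exponent $\lceil1/\eps\rceil$ by $1+o(1)$. Figure~\ref{fig:summary} compares the bounds.

\begin{figure}
\centering
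\def\arraystretch{1.2}
\begin{tabular}{|l|c|c|}
\hline
Number of colours & Bound from \cite{BH,BP} & Theorem~\ref{thm:main}\\
\hline
$k=d+2$ & $(Cn)^{d+1}$ & no improvement\\
$k\ge d+Cd^{7/8}$ & $n^{O(d^{1/8})}$ & $6n^2$\\
$k\ge(1+\eps)d+C_\eps$ & $C_\eps n^{\lceil1/\eps\rceil}$ & $n^{1+o(1)}$\\
$k\ge\frac32(d+1)$, $d$ large & $Cn^2$ & $n^{1+o(1)}$\\
$k\ge2d+2$, $d$ large & $(d+1)n$ & $n^{1+o(1)}$\\
\hline
\end{tabular}
\caption{Upper bounds on the diameter of $\cG(G,k)$ for $d$-degenerate $G$. No constant or error term depends on $d$ or $k$.}
\label{fig:summary}
\end{figure}

The method also applies to lists drawn from an arbitrarily large set of colours. We are not aware of an earlier polynomial bound in this setting for general $d$-degenerate graphs and lists of size below $2d$.

\begin{theorem}\label{thm:list}
There are constants $C$ and $C_\eps$ as above such that the following holds. Let $G$ be a $d$-degenerate graph on $n\ge3$ vertices, and let $L$ give every vertex at least $k$ colours. Then the diameter of $\cG(G,L)$ is at most:
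\begin{itemize}
\item $6n^2$ if $k\ge d+C\big(d^{2/3}(\log n)^{1/3}+\log n\big)$;
\item $n\exp\big(C_\eps\sqrt{\log n\,\log\log n}\,\big)$ if $k\ge(1+\eps)d+C_\eps\log n$.
\end{itemize}
\end{theorem}

The almost linear bounds are proved in Section~\ref{sec:linear} and the quadratic ones in Section~\ref{sec:quad}. Several ingredients have precedents. Sweeping the degeneracy ordering and recursing after a set of colours has been made \emph{full} (Lemma~\ref{lem:full}) come from~\cite{BH}. Rebuilding a structure at several time scales is the method of Bentley and Saxe~\cite{BS}. Buffers between two colourings were used for chordal graphs by Bousquet and Bartier~\cite{BoB}. Splitting the colours at random is a classical device in list colouring~\cite{Alon}, and Bera, Chakrabarti and Ghosh~\cite{BCG} split the vertices at random to colour $d$-degenerate graphs with $d+o(d)$ colours. The difficulty here is that the colouring we start from does not respect such a splitting. We therefore treat each piece as an instance that changes with time.

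\paragraph{Further work and open problems.}
Theorem~\ref{thm:main} falls short of Cereceda's conjecture: it says nothing when $k-d$ is small compared with $d^{7/8}$, and in particular nothing about $k=d+2$. The proof works with any exponent larger than $6/7$ in place of $7/8$. A random splitting loses about $\sqrt d$ colours, so a bounded number of extra colours will need another idea. The following would already be a substantial step.

\begin{question}
Are there absolute constants $c$ and $C$ such that every $d$-degenerate graph $G$ satisfies $\operatorname{diam}\cG(G,d+c)\le Cn^{C}$?
\end{question}

We also do not know whether the second bound of Theorem~\ref{thm:main} can be made linear, or whether $\log n$ can be replaced by $\log d$ in the list sizes of Theorem~\ref{thm:list}.

\section{Almost linear diameter}\label{sec:linear}

We start with an outline. In~\cite{BH}, each step of the sweep is paid for by a recursive call on the whole graph with fewer colours, so each level of the recursion costs a factor $n$. We keep the recursion but make most calls on a small part of the graph. This is possible because a greedy colouring can be frozen progressively. Going away from the places where something happens, we freeze the first block of colours, then the first two blocks, and so on. Everything is frozen after a bounded distance, and the remaining vertices lose few colours. The price is a large power of the degeneracy, which is far too much when $d$ is a power of $n$. So we first cut the graph and the colours at random into pieces of logarithmic degeneracy, and run the sweep in all the pieces at once.

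An \emph{ordered graph} has a linear order on its vertices, which subgraphs inherit. The neighbours of $v$ that come after it are its \emph{out-neighbours} and form the set $N^+(v)$. The others are its \emph{in-neighbours}. A $d$-degenerate graph is always ordered so that $|N^+(v)|\le d$. Given lists $L$, the \emph{slack} of $v$ is $|L(v)|-|N^+(v)|$, and we say that $L$ has slack at least $s$ if every vertex does.

The colours are linearly ordered too. If the slack is positive, the \emph{greedy colouring} treats the vertices from last to first, and gives each one the smallest colour of its list that is not on an out-neighbour. The \emph{cost} of a recolouring sequence is the largest number of times a single vertex is recoloured. A sequence of cost $M$ thus has length at most $Mn$.

A \emph{growing instance} of length $N$ consists of an ordered graph $H$, sets $V_0\subseteq\dots\subseteq V_N=V(H)$, and lists $L_0(v)\subseteq\dots\subseteq L_N(v)$ for each vertex $v$. \emph{Step $t$} leads from time $t-1$ to time $t$. We require that each step either adds no vertex, or adds one vertex and changes no list. The vertices of $V_t$ are \emph{present} at time $t$. Colourings and slack \emph{at time $t$} refer to the graph $H[V_t]$ with the lists $L_t$. The instance has slack at least $s$ if this is so at all times.

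A \emph{schedule} goes through the times in order and maintains a colouring at the current time. At each time it may recolour vertices one by one. When a step adds a vertex, the schedule must extend the current colouring to it without changing any other colour. The cost of a schedule is defined as for sequences, the first colouring of a vertex not being counted. A schedule is \emph{complete} if it ends with the greedy colouring at time $N$. Our main tool is the following.

\begin{theorem}\label{thm:growing}
Let $p\ge2$ and $b,h,n\ge1$ be integers. Consider a growing instance with at most $n$ vertices, length at most $2n$ and $V_0=\emptyset$. Suppose that the colours are divided into consecutive, possibly empty, intervals $B_1,\dots,B_{p^2}$, called \emph{blocks}, and that every list has at most $b$ colours in each block. If the slack is at least $4pb$, then there is a complete schedule whose cost $M$ satisfies
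\[
2(M+1)\le n^{p/h}\,(p^2b)^{9hp^3}.
\]
\end{theorem}

Let us explain how growing instances arise. Let $G$ have vertices $v_1,\dots,v_n$ in this order, let $L$ have slack at least $s$, and let $\alpha$ be a colouring of $G$, not necessarily taken from the lists. The \emph{release} of $\alpha$ is the growing instance on $G$ of length $2n$ given by
\[
V_t=\{v_\ell: 2\ell-1\le t\},\qquad
L^\alpha_t(v)=L(v)\setminus\{\alpha(v_\ell): v_\ell\in N^+(v),\ 2\ell>t\}.
\]
So step $2\ell-1$ adds $v_\ell$, and step $2\ell$ stops protecting its old colour. At most one index $\ell$ satisfies both $2\ell-1\le t$ and $2\ell>t$. Hence, for all $v$ and $t$,
\begin{equation}\label{eq:release}
|L^\alpha_t(v)|\ge|N^+(v)\cap V_t|+s-1 .
\end{equation}
If $v\in V_t$, its neighbours outside $V_t$ are out-neighbours and their colours in $\alpha$ are not in $L_t^\alpha(v)$. Thus any colouring at time $t$, completed by $\alpha$ outside $V_t$, is a colouring of $G$.

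A \emph{splitting} is a partition $A_1,\dots,A_r$ of $V(G)$ together with disjoint ordered sets of colours $\Gamma_1,\dots,\Gamma_r$. The $j$th \emph{piece} of the release is the growing instance with graph $G[A_j]$, sets $V_t\cap A_j$ and lists $L^\alpha_t(v)\cap\Gamma_j$. The \emph{trivial splitting} has $r=1$ and keeps all the colours.

\begin{lemma}\label{lem:release}
Let $\alpha$ and $\beta$ be colourings of $G$, and fix a splitting. Suppose that all the pieces of the releases of $\alpha$ and of $\beta$ have complete schedules of cost at most $M$. Then there is a sequence from $\alpha$ to $\beta$ of cost at most $2(M+1)$, in which each vertex $v$ only takes colours in $L(v)\cup\{\alpha(v),\beta(v)\}$.
\end{lemma}

\begin{proof}
Run the schedules for $\alpha$ side by side: for each $t$, perform the recolourings of time $t$ in every piece before moving to the next step. A vertex keeps its colour in $\alpha$ until it is added, and is then recoloured as its schedule prescribes. Different pieces use disjoint sets of colours, so by the observation above we always have a colouring of $G$. The cost is at most $M+1$. At the end, each $G[A_j]$ has its greedy colouring for the lists $L(v)\cap\Gamma_j$, which does not depend on $\alpha$. Do the same from $\beta$ and reverse that sequence.
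\end{proof}

We use Chernoff's inequality in the following form~\cite[Theorem~2.1]{JLR}. If $X$ is binomial with mean at most $\mu$, and $0<x\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr\big(|X-\mathbb{E}X|\ge x\big)\le2\exp\big(-x^2/(3\mu)\big).
\end{equation}

\begin{proof}[Proof of the second points of Theorems~\ref{thm:main} and~\ref{thm:list}]
We may assume $\eps\le1$. Let $p=\lceil64/\eps\rceil$, let $K$ be a large constant depending only on $\eps$, and take $C_\eps\ge K$. Let $\alpha$ and $\beta$ be the two colourings. For Theorem~\ref{thm:main}, put $L(v)=\{1,\dots,k\}$. For Theorem~\ref{thm:list}, shrink every list to exactly $k$ colours; Lemma~\ref{lem:release} does not need $\alpha$ and $\beta$ to respect the shrunken lists. In both cases $L$ has slack at least $k-d$, and $k-d-1\ge\eps k/2$. We find a splitting in which all the pieces satisfy the hypotheses of Theorem~\ref{thm:growing}, with $p^2b=O_\eps(\log n)$.
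\smallskip

\noindent\textbf{Case (i): $k<K\log n$.} This only occurs for Theorem~\ref{thm:main}. Take the trivial splitting and divide $\{1,\dots,k\}$ into $p^2$ blocks of size at most $b=\lceil k/p^2\rceil$. Since $k\ge K$, we have $4pb\le4k/p+4p\le\eps k/2$. By~\eqref{eq:release}, the slack is at least $4pb$. Moreover $p^2b\le k+p^2=O_\eps(\log n)$.
\smallskip

\noindent\textbf{Case (ii): $k\ge K\log n$.} Let $r=\lfloor k/(K\log n)\rfloor$ and $\mu=k/r$, so that $K\log n\le\mu\le2K\log n$. Put each vertex in one of $A_1,\dots,A_r$. Put each colour in one of $\Gamma_1,\dots,\Gamma_r$, and give it a block number in $\{1,\dots,p^2\}$. All these choices are uniform and independent. Order each $\Gamma_j$ so that block numbers do not decrease.

Fix a vertex $v$ and condition on $v\in A_j$. The number of colours of $L(v)$ in a given block of $\Gamma_j$ is binomial with mean $\mu/p^2$. By~\eqref{eq:chernoff}, it exceeds $b=\lceil2\mu/p^2\rceil$ with probability at most $2e^{-\mu/(3p^2)}$. For $\gamma\in\{\alpha,\beta\}$ and a time $t$, the two quantities
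\[
|L_t^\gamma(v)\cap\Gamma_j|\qquad\text{and}\qquad|N^+(v)\cap V_t\cap A_j|
\]
are binomial with means at most $\mu$. By~\eqref{eq:release}, the first mean exceeds the second by at least $(k-d-1)/r\ge\eps\mu/2$. Each quantity deviates from its mean by $\eps\mu/8$ or more with probability at most $2e^{-\eps^2\mu/192}$.

There are $O_\eps(n^2)$ bad events in all, so for $K$ large some splitting avoids all of them. In every piece, each list then has at most $b$ colours per block, and the slack is at least
\[
\eps\mu/4\ge8\mu/p+4p\ge4pb .
\]
Moreover $p^2b\le2\mu+p^2=O_\eps(\log n)$.
\smallskip

In both cases, apply Theorem~\ref{thm:growing} with $h=\big\lceil\sqrt{\log n/\log\log n}\,\big\rceil$, and then Lemma~\ref{lem:release}. We get a sequence from $\alpha$ to $\beta$ of cost $\exp\big(O_\eps(\sqrt{\log n\,\log\log n})\big)$. Increasing $C_\eps$ if necessary gives the result.
\end{proof}

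It remains to prove Theorem~\ref{thm:growing}. Fix $p,b,h,n$ and the blocks, and set
\[
D=p^2b,\qquad m=\big\lceil(2n)^{1/h}\big\rceil,\qquad Q=4hmD^{hp^2+1},\qquad s_i=(p+3i)b+1 .
\]
For $0\le i\le p$, we say that lists have \emph{height $i$} if they are contained in $B_1\cup\dots\cup B_{ip}$ and have at most $b$ colours in each block. For $i\ge1$, let $S_i$ be the union of the last $p$ of these $ip$ blocks.

Let $f_i$ be the least number with the following property: in any ordered graph with at most $n$ vertices, with lists of height $i$ and slack at least $s_i$, any two list colourings are joined by a sequence of cost at most $f_i$. For $i=0$ such a graph has no vertices, so $f_0=0$. We bound $f_i$ by induction. The first lemma is the argument with full sets of colours from~\cite{BH}.

\begin{lemma}\label{lem:full}
Let $i\ge1$. Let $H$ be an ordered graph with at most $n$ vertices, with lists $L$ of height $i$ and slack at least $s_{i-1}$. Then the greedy colouring avoids $S_i$, and any two $L$-colourings that avoid $S_i$ are joined by a sequence of cost at most $f_{i-1}+2$.
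\end{lemma}

\begin{proof}
A list has at most $pb<s_{i-1}$ colours in $S_i$, so $|L(v)\setminus S_i|>|N^+(v)|$. As the colours of $S_i$ are the largest ones, the greedy colouring does not use them.

Now treat the vertices from last to first. Give $v$ a colour of $L(v)\cap S_i$ that has not been given to an out-neighbour, if there is one. Let $F$ be the set of vertices that get a colour, and let $\kappa$ be the resulting colouring of $H[F]$. A vertex $v\notin F$ has at least $|L(v)\cap S_i|$ out-neighbours in $F$. Hence the lists $L(v)\setminus S_i$ on $H-F$ have height $i-1$ and slack at least $s_{i-1}$.

Let $\gamma$ and $\gamma'$ avoid $S_i$. Starting from $\gamma$, give the vertices of $F$ their colours in $\kappa$. Then transform $\gamma$ into $\gamma'$ on $H-F$, without using $S_i$, at cost at most $f_{i-1}$. Finally give the vertices of $F$ their colours in $\gamma'$. No conflict occurs, since $\kappa$ only uses $S_i$ and all the other colours involved lie outside $S_i$.
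\end{proof}

We call an application of the second assertion of Lemma~\ref{lem:full} a \emph{switch}. For the next two lemmas, fix $i\ge1$ and a growing instance $(H,V_t,L_t)$ with at most $n$ vertices, length at most $2n$, $V_0=\emptyset$, lists of height $i$ and slack at least $s_{i-1}+2b$. Every list has at most $D$ colours, so every vertex has at most $D-1$ out-neighbours.

A step \emph{touches} a vertex $v$ if it adds $v$, adds an out-neighbour of $v$, or changes the list of $v$. Each vertex is touched by at most $2D$ steps. For an interval $J$ of steps, let $\delta_J(v)$ be the length of a shortest path of $H$ that starts at $v$, always moves to an out-neighbour, and ends at a vertex touched by a step of $J$. If there is no such path, then $\delta_J(v)=\infty$. We have
\begin{equation}\label{eq:lip}
\delta_J(v)\le\delta_J(u)+1\quad\text{for }u\in N^+(v),\qquad\qquad\delta_J\le\delta_{J'}\quad\text{for }J'\subseteq J.
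\end{equation}

A \emph{window} on $J$ is a growing instance obtained as follows. Keep only the steps of $J$. Keep a subset of the vertices present at the end of $J$, including all those added during $J$. Delete from the lists of each kept vertex a set of colours that does not depend on the time. The window has \emph{order $q$} if $|J|\le m^q$ and, at all times, the slack in the window of each of its present vertices $v$ is
\[
\text{at least }s_{i-1},\qquad\text{and at least }s_{i-1}+2b\ \text{ if }\ \delta_J(v)\le qp^2 .
\]
The whole instance is a window of order $h$, and Lemma~\ref{lem:full} applies to any window of any order at any time.

The following lemma shrinks a window. Some slack is lost near the boundary of the new window. This loss does not accumulate, because the next window will stay away from that boundary.

\begin{lemma}\label{lem:window}
Let $\cW$ be a window of order $q\ge1$ on $J$, and let $J'\subseteq J$ be an interval of at most $m^{q-1}$ steps. Let $\phi$ be the greedy colouring of $\cW$ at the beginning of $J'$. Then there is a window $\cW'$ of order $q-1$ on $J'$, made of vertices of $\cW$, such that:
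\begin{enumerate}
\item[(a)] every vertex $v$ of $\cW'$ satisfies $\delta_{J'}(v)\le qp^2$;
\item[(b)] $\phi$ restricts to a colouring of $\cW'$ at the beginning of $J'$, and any schedule of $\cW'$ starting from it is a schedule of $\cW$ during $J'$, the other vertices keeping their colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\lambda(v)=\max\big\{0,\ \delta_{J'}(v)-(q-1)p^2-1\big\}.
\]
By~\eqref{eq:lip}, we have $\lambda(v)\le\lambda(u)+1$ whenever $u\in N^+(v)$. Call a vertex $v$ of $\cW$ \emph{frozen} if it is present at the beginning of $J'$ and $\phi(v)$ lies in a block of index at most $\lambda(v)$. The vertices of $\cW'$ are the vertices of $\cW$ that are present at the end of $J'$ and are not frozen. Their lists are those of $\cW$, from which we delete the colours $\phi(w)$ of their frozen neighbours $w$. Point~(b) follows at once.

A vertex added during $J'$ has $\delta_{J'}(v)=0$. Any other vertex of $\cW'$ has $\lambda(v)\le p^2-1$, since it is not frozen and there are only $p^2$ blocks. This proves~(a). By~\eqref{eq:lip}, every vertex of $\cW'$ also satisfies $\delta_J(v)\le qp^2$, and so has slack at least $s_{i-1}+2b$ in $\cW$.

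It remains to bound the loss of slack of a vertex $v$ of $\cW'$. A frozen out-neighbour causes no loss: it removes at most one colour from the list of $v$, and it no longer counts as an out-neighbour.

Suppose first that $\delta_{J'}(v)\le(q-1)p^2$. Every in-neighbour $w$ of $v$ has $\lambda(w)=0$ by~\eqref{eq:lip}, and so is not frozen. Hence $v$ loses no slack.

Suppose now that $\delta_{J'}(v)>(q-1)p^2$. Then $v$ is not touched during $J'$. So it is present throughout $J'$, and its list in $\cW$ does not change. The colours of its frozen in-neighbours lie in blocks of index at most $\lambda(v)+1$. Consider a colour $c$ of its list in $\cW$ that lies in a block of index at most $\lambda(v)-1$. Since $v$ is not frozen, we have $c<\phi(v)$. Since $\phi$ is greedy, $c=\phi(u)$ for some out-neighbour $u$ of $v$ in $\cW$. As $\lambda(u)\ge\lambda(v)-1$, the vertex $u$ is frozen, and the deletion of $c$ has already been accounted for. Thus only the colours in the blocks of indices $\lambda(v)$ and $\lambda(v)+1$ can cause a loss, and the list contains at most $2b$ of them.

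Hence $\cW'$ has order $q-1$.
\end{proof}

\begin{lemma}\label{lem:schedule}
The growing instance fixed above has a complete schedule of cost at most $Q(f_{i-1}+2)$.
\end{lemma}

\begin{proof}
We describe a recursive procedure. Its input is a window of order $q$ on an interval $J$, with a colouring at the beginning of $J$ that avoids $S_i$. Its output is a schedule of the window whose last colouring avoids $S_i$.

If $q=0$, then $J$ is a single step. If this step adds no vertex, there is nothing to do. Otherwise, let $\phi$ be the greedy colouring of the window after the step. It avoids $S_i$ by Lemma~\ref{lem:full}. The step changes no list, so $\phi$ restricts to a colouring of the window before the step. Switch to this restriction, and give the new vertex its colour in $\phi$.

If $q\ge1$, cut $J$ into at most $m$ consecutive intervals of at most $m^{q-1}$ steps each, and treat them in order. At the beginning of such an interval $J'$, switch to the greedy colouring $\phi$ of the window. Then apply the procedure to the window on $J'$ given by Lemma~\ref{lem:window}. At the end of $J'$ the colouring again avoids $S_i$, since the vertices outside the smaller window still have their colours in $\phi$.

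Apply the procedure to the whole instance, starting from the empty colouring, and finish with a switch to the greedy colouring. This gives a complete schedule, and all its recolourings take place during switches. We count the switches that involve a fixed vertex $v$.

The window of order $h$ accounts for at most $m+1$ switches, and every other window for at most $m$. The windows of a given order $q<h$ are on pairwise disjoint intervals. By Lemma~\ref{lem:window}(a), such a window on $J$ contains $v$ only if $\delta_J(v)\le hp^2$. At most $D^{hp^2}$ vertices can be reached from $v$ by at most $hp^2$ moves to out-neighbours, and each of them is touched by at most $2D$ steps. So $v$ belongs to at most $2D^{hp^2+1}$ windows of order $q$. In total, $v$ is involved in at most
\[
m+1+2hmD^{hp^2+1}\le Q
\]
switches, and each of them recolours it at most $f_{i-1}+2$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
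Let $1\le i\le p$, and consider lists of height $i$ and slack at least $s_i$ on a graph with at most $n$ vertices. By~\eqref{eq:release}, the release of any list colouring has slack at least $s_i-1\ge s_{i-1}+2b$. Lemma~\ref{lem:schedule}, and Lemma~\ref{lem:release} with the trivial splitting, give $f_i\le2\big(Q(f_{i-1}+2)+1\big)$. Hence $f_i+2\le4Q(f_{i-1}+2)$, and so $f_{p-1}+2\le2(4Q)^{p-1}$.

The instance in the theorem has height $p$ and slack at least $4pb\ge s_{p-1}+2b$. By Lemma~\ref{lem:schedule}, it has a complete schedule of cost $M\le\frac12(4Q)^p$, and therefore $2(M+1)\le(8Q)^p$. Finally, $m\le4n^{1/h}$ and $128h\le2^{7h}\le D^{7hp^2}$, so
\[
8Q\le128\,h\,n^{1/h}D^{hp^2+1}\le n^{1/h}D^{9hp^2}.\qedhere
\]
\end{proof}

\section{Quadratic diameter with an absolute constant}\label{sec:quad}

With only $d^{7/8}$ extra colours, the parameter $p$ must be a power of $d$. Theorem~\ref{thm:growing} is then useful only when $n$ is exponential in a power of $d$. For smaller graphs we use a splitting in a different way. We set aside one more class of colours, which is large enough to hold any one piece, and lend it to the pieces in turn. No recursion is needed.

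\begin{lemma}\label{lem:dense}
Let $G$ be a $d$-degenerate graph on $n$ vertices, and let every list have at least $k=d+\sigma+1$ colours, where $\sigma$ is a positive integer with
\[
\sigma^3\ge300\,k^2\log(6n).
\]
Then any two list colourings $\alpha$ and $\beta$ are joined by a sequence of cost at most $4n+2$.
\end{lemma}

\begin{proof}
Let $L(v)$ consist of exactly $k$ colours of the list of $v$, and consider the releases of $\alpha$ and $\beta$ with respect to $L$. Let $r=\lceil2k/\sigma\rceil\le3k/\sigma$. Put each vertex in one of $A_1,\dots,A_r$ and each colour in one of $\Gamma_0,\Gamma_1,\dots,\Gamma_r$, uniformly and independently.

Fix $\gamma\in\{\alpha,\beta\}$, a time $t$ and a vertex $v$, and condition on $v\in A_j$. Write $z=|L^\gamma_t(v)|\le k$ and
\[
X=|N^+(v)\cap V_t\cap A_j|,\qquad Y=|L_t^\gamma(v)\cap\Gamma_j|,\qquad Z=|L_t^\gamma(v)\cap\Gamma_0| .
\]
These variables are binomial, with $\mathbb{E}Y=\mathbb{E}Z=z/(r+1)$. By~\eqref{eq:release}, we have $\mathbb{E}X\le(z-\sigma)/r$. So the three means are at most $k/r$, and
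\[
\mathbb{E}Y-\mathbb{E}X\ge\frac{\sigma}{r}-\frac{z}{r(r+1)}\ge\frac{\sigma}{2r}.
\]
By~\eqref{eq:chernoff}, each variable deviates from its mean by $\sigma/(4r)$ or more with probability at most
\[
2\exp\Big(-\frac{\sigma^2}{48kr}\Big)\le2\exp\Big(-\frac{\sigma^3}{144k^2}\Big)<\frac{1}{18n^2}.
\]
There are $6n(2n+1)\le18n^2$ variables. We can therefore fix a choice for which $Y>X$ and $Z>X$ hold for all $\gamma$, $t$ and $v$. For every $j$ and $t$, the graph $G[A_j\cap V_t]$ then has two greedy colourings: $\phi^\gamma_{j,t}$ from the lists $L^\gamma_t(v)\cap\Gamma_j$, and $\psi^\gamma_{j,t}$ from the lists $L^\gamma_t(v)\cap\Gamma_0$.

We now go through the release of $\gamma$, with the following invariant. At time $t$, every vertex $v\in A_j\cap V_t$ has a colour in $L_t^\gamma(v)\cap\Gamma_j$, and the vertices outside $V_t$ have their colours in $\gamma$. A step that only enlarges lists preserves the invariant.

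Suppose that step $t$ adds a vertex $u\in A_j$, so that $L^\gamma_t=L^\gamma_{t-1}$. Give the vertices of $A_j\cap V_{t-1}$ their colours in $\psi^\gamma_{j,t}$, one by one. This creates no conflict, because no other vertex of $V_{t-1}$ has a colour in $\Gamma_0$, and the lists avoid the colours of the neighbours outside $V_{t-1}$. No vertex of $V_{t-1}$ now has a colour in $\Gamma_j$, so in the same way we can give these vertices their colours in $\phi^\gamma_{j,t}$. Finally, recolour $u$ with $\phi^\gamma_{j,t}(u)$. The invariant holds at time $t$.

At time $2n$, for each $j$ in turn, move $A_j$ to $\psi^\gamma_{j,2n}$ and then to $\phi^\gamma_{j,2n}$. Since $L^\gamma_{2n}=L$, the resulting colouring is the same for $\gamma=\alpha$ and for $\gamma=\beta$. Each vertex is recoloured once when it is added, at most twice for each vertex added later, and twice at the end. This makes at most $2n+1$ recolourings from each of $\alpha$ and $\beta$.
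\end{proof}

\begin{proof}[Proof of the first point of Theorem~\ref{thm:list}]
Let $\sigma=k-d-1$. Then $k^2\le2d^2+8\sigma^2$ and $\log(6n)\le3\log n$. If $C$ is large, then $\sigma^3$ is at least a large multiple of both $d^2\log n$ and $\sigma^2\log n$. So Lemma~\ref{lem:dense} applies, and the diameter is at most $(4n+2)n\le6n^2$.
\end{proof}

The ranges of Lemma~\ref{lem:dense} and of Theorem~\ref{thm:growing} overlap, which gives the bound for all $n$ and $d$.

\begin{proof}[Proof of the first point of Theorem~\ref{thm:main}]
Let $d_0$ be a large absolute constant and let $C=d_0+2$. If $d\le d_0$, then $k\ge2d+2$. We may assume $d\le n-1$, and the diameter is at most $(d+1)n\le n^2$ by~\cite{BP}.

Suppose that $d>d_0$. Put $\sigma=\lceil d^{7/8}\rceil$ and $k_0=d+\sigma+1$, so that $k_0\le k$ and $k_0\le2d$. If $\sigma^3\ge300k_0^2\log(6n)$, then Lemma~\ref{lem:dense} gives the bound $6n^2$. So we may assume that
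\begin{equation}\label{eq:large}
\log(6n)>\frac{\sigma^3}{300k_0^2}\ge\frac{d^{5/8}}{1200}.
\end{equation}

Take $L(v)=\{1,\dots,k_0\}$ and the trivial splitting. By~\eqref{eq:release}, the release of any $k$-colouring has slack at least $\sigma$. Let $p=\lceil8k_0/\sigma\rceil\le17d^{1/8}$, and divide $\{1,\dots,k_0\}$ into $p^2$ blocks of size at most $b=\lceil k_0/p^2\rceil$. As $d$ is large,
\[
4pb\le\frac{4k_0}{p}+4p\le\frac\sigma2+68d^{1/8}\le\sigma\qquad\text{and}\qquad p^2b\le k_0+p^2\le3d .
\]
Apply Theorem~\ref{thm:growing} with $h=2p$, and then Lemma~\ref{lem:release}. Any two $k$-colourings are joined by a sequence of cost at most
\[
n^{1/2}(3d)^{18p^4}=n^{1/2}\exp\big(O(d^{1/2}\log d)\big).
\]
By~\eqref{eq:large}, this is at most $n$ if $d_0$ is large enough. The diameter is then at most $n^2$.
\end{proof}

\end{document}
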